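\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\rad}{\operatorname{rad}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\A}{\mathcal A}

\begin{document}

\title{Graphic Realizations of Small Diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how short the distances can be made in a simple graph whose degrees are prescribed. We prove that it is NP-complete to decide whether a degree sequence has a realization of diameter two. It follows that the minimum diameter of a realization is NP-hard to approximate within any factor below $3/2$, and that minimizing the average distance is NP-hard. On the other hand, we construct a realization of minimum radius in polynomial time, which approximates the minimum diameter within a factor of $2$. For joint-degree matrices we settle every fixed diameter bound: for each $D\geq 2$, deciding whether there is a realization of diameter at most $D$ is NP-complete. For degree sequences, the fixed bounds $D\geq 3$ and the exact approximation threshold remain open.
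\end{abstract}

\section{Introduction}
\label{sec:intro}

A \emph{realization} of a sequence $d=(d_1,\ldots,d_n)$ of positive integers, $d_1\geq\ldots\geq d_n$, is a simple graph on $n$ vertices with these degrees. The sequences that have a realization are called \emph{graphic}. They were characterized by Erd\H{o}s and Gallai \cite{EG}, and the algorithm of Havel and Hakimi \cite{Havel,Hakimi} finds a realization efficiently. The problem stays easy if the realization has to be connected, $k$-edge-connected \cite{Edmonds64}, or $k$-connected \cite{WK}.

Here we ask that the vertices be joined by \emph{short} paths. Let $\diam(d)$ be the least diameter and $\rad(d)$ the least radius of a realization of $d$; both are infinite if no realization is connected. The \emph{minimum diameter realization} problem is to find a realization of diameter $\diam(d)$, and the \emph{minimum radius realization} problem is defined in the same way. We also consider a more detailed specification. The \emph{joint-degree matrix} of a graph records, for all $i$ and $j$, the number of edges that join a vertex of degree $i$ to a vertex of degree $j$. A realization of a joint-degree matrix is a simple graph with that matrix, and we assume that the degree sequence is given together with the matrix.

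Minimum diameter realization is a basic question of network design: each node has a given number of links, and we want to minimize the worst-case number of hops. For constant sequences it is closely related to the much studied degree--diameter problem \cite{MS}. For degree sequences of trees, the greedy breadth-first tree is known to minimize the average distance \cite{Wang,ZXXP}. To our knowledge, the complexity of minimizing the diameter or the average distance over the realizations of a general sequence had not been determined. We show that both problems are NP-hard, while the radius can be minimized exactly.

In Section \ref{sec:radius} we give the algorithm for the radius. An exchange argument determines all but two of the layer sizes of an optimal breadth-first search, and what is left is a matching problem. In Section \ref{sec:two} we prove that deciding $\diam(d)\leq 2$ is NP-complete. The sequences we use force every realization to be a split graph, and a tight count of pairs forces a realization of diameter two to describe a linear space. The degrees of its points then encode a $3$-partition. In Section \ref{sec:jdm} we extend the hardness to joint-degree matrices and every diameter bound $D\geq 2$. Section \ref{sec:further} lists the questions that remain.

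\medskip
\noindent\textbf{Recent related work.}
Bar-Noy, Kalinichev, Peleg and Rawitz \cite{BKPR} study the optimization of a graph parameter over all realizations of a sequence, in particular of the domination and matching numbers. The closest hardness result that we know is due to Erd\H{o}s and Mikl\'os \cite{EM}. They show that realization is NP-complete when each vertex is given both its degree and its number of vertices at distance exactly two. Our Theorem \ref{thm:two} is the special case in which the second number is $n-1-d_i$, so that the input consists of the degrees alone. Finer degree data of graphs of diameter two are studied in \cite{BHK}, and the diameter of a random realization in \cite{AC}. Zhang and Tian \cite{ZT} recently proved, also by a reduction from \textsc{3-Partition}, that deciding the existence of a planar realization is NP-complete.

\section{Minimum Radius Realization}
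\label{sec:radius}

Suppose that $d$ has a connected realization, and let $R=\rad(d)$. For a realization $G$ with a root $r$, let $\delta(v)$ be the distance from $r$ to $v$. Among all pairs $(G,r)$ with $\max_v\delta(v)=R$, choose one that minimizes $\sum_v\delta(v)$ and, subject to this, minimizes $\sum_v\deg(v)\,\delta(v)$. No pair has $\max_v\delta(v)<R$. Hence a modification of $G$ that keeps the degree sequence and increases no $\delta(v)$ produces another admissible pair.

Fix a breadth-first search tree $T$ of $G$ rooted at $r$. The first lemma says that the large degrees are closest to the root. Similar exchange arguments are used for dominating sets in \cite{GHR,BKPR}.

\begin{lemma}
\label{lem:sorted}
If $\delta(u)<\delta(v)$, then $\deg(u)\geq\deg(v)$.
\end{lemma}

\begin{proof}
Suppose that $t=\deg(v)-\deg(u)>0$. Let $X=N(v)\setminus N[u]$ and $Y=N(u)\setminus N[v]$, where $N[\cdot]$ is the closed neighborhood. Then $|X|=|Y|+t$.

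We claim that there is a set $X'\subseteq X$ of size $t$ such that $v$ has a neighbor $x\notin X'$ with $\delta(x)<\delta(v)$. If $Y\neq\emptyset$, then $|X|>t$, and we choose $X'$ to avoid the parent of $v$. If $Y=\emptyset$, we take $X'=X$ and look for $x$ in $N[u]$. When $u$ and $v$ are adjacent, $x=u$ will do. Otherwise $N(u)\subseteq N(v)$. In that case let $x$ be the parent of $u$ if $u\neq r$, and any neighbor of $u$ if $u=r$; in the latter situation $\delta(x)=1$ and $\delta(v)=2$. This proves the claim.

For each $y\in X'$, replace the edge $vy$ by $uy$. The new graph is simple, and $u$ and $v$ have exchanged their degrees. Every vertex other than $r$ still has a neighbor whose old distance is smaller than its own. For $v$ this is $x$, for a child of $v$ that lies in $X'$ it is $u$, and for any other vertex it is its parent. So no distance from $r$ increases, and by the minimality of $\sum\delta$ none decreases. But then $\sum\deg\cdot\,\delta$ drops by $t\,(\delta(v)-\delta(u))>0$, a contradiction.
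\end{proof}

\begin{lemma}
\label{lem:tree}
Every edge of $G$ with an endpoint $x$ such that $\delta(x)\leq R-4$ belongs to $T$.
\end{lemma}

\begin{proof}
Suppose that such an edge $xy$ is not in $T$. Then $\delta(y)\leq R-3$. Let $z$ be a vertex with $\delta(z)=R$, and let $p$ be its parent. The vertices $x,y,p,z$ are distinct. Neither $xz$ nor $yp$ is an edge, since the distances of adjacent vertices from $r$ differ by at most one. Replace $xy$ and $pz$ by $xz$ and $yp$. The degrees do not change, and the new graph contains the spanning tree $T-pz+xz$. As $z$ is a leaf of $T$, in this tree $z$ has depth at most $R-3$ and every other vertex keeps its depth. This contradicts the minimality of $\sum\delta$.
\end{proof}

By Lemma \ref{lem:sorted}, we can number the vertices $1,\ldots,n$ in order of distance from $r$ so that vertex $i$ has degree $d_i$. Let $n_j$ be the number of vertices with $\delta\leq j$. By Lemma \ref{lem:tree}, if $j\leq R-4$, then the root has $d_1$ children and each vertex $i$ with $2\leq i\leq n_j$ has $d_i-1$ children. Together these children are the vertices $2,\ldots,n_{j+1}$. Therefore
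\begin{equation}
\label{eq:greedy}
n_{j+1}=2+\sum_{i=1}^{n_j}(d_i-1)\qquad\text{for }0\leq j\leq R-4 .
\end{equation}

Call a sequence $1=n_0<n_1<\ldots<n_R=n$ a \emph{candidate of height $R$} if it satisfies (\ref{eq:greedy}). Only $n_{R-2}$ and $n_{R-1}$ can be chosen freely, so there are at most $n^2$ candidates of each height. For a vertex $i$ with $n_{j-1}<i\leq n_j$, put $\ell(i)=n_{j-1}$. A realization on $\{1,\ldots,n\}$ in which vertex $i$ has degree $d_i$ \emph{fits} the candidate if each $i\geq 2$ has a neighbor in $\{1,\ldots,\ell(i)\}$.

We test a candidate with a variant of Tutte's factor gadget \cite{Tutte}. Create $d_i$ \emph{slots} for each vertex $i$, and two adjacent nodes $(i,k)$ and $(k,i)$ for each pair of vertices $i\neq k$. Join $(i,k)$ to all slots of $i$, with one exception: for $i\geq2$, the first slot of $i$ is joined only to the nodes $(i,k)$ with $k\leq\ell(i)$. Call the resulting graph the \emph{gadget} of the candidate.

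\medskip
\noindent\textbf{Algorithm Minimum Radius}$(d)$\\
\textbf{for} $R=1,2,\ldots,n-1$\\
\hspace*{1.5em}\textbf{for} each candidate of height $R$\\
\hspace*{3em}\textbf{if} its gadget has a perfect matching $M$ \textbf{then}\\
\hspace*{4.5em}output the graph whose edges are the pairs $ik$ such that\\
\hspace*{4.5em}$M$ does not match $(i,k)$ with $(k,i)$, and stop;\\
report that $d$ has no connected realization.

\begin{thm}
\label{thm:radius}
Algorithm Minimum Radius runs in time polynomial in $n$. If $d$ has a connected realization, then it outputs a realization of radius $\rad(d)$, and the diameter of this realization is at most $2\diam(d)$.
\end{thm}

\begin{proof}
In a perfect matching, the nodes $(i,k)$ and $(k,i)$ are either matched with each other or both matched with slots, and every slot is used. So the output graph is simple and gives vertex $i$ degree $d_i$, and the first slots ensure that it fits the candidate. Conversely, a realization that fits the candidate gives a perfect matching: for $i\geq 2$ assign to the first slot of $i$ a neighbor $k\leq\ell(i)$, and assign all remaining neighbors to the remaining slots in any way.

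If a realization fits a candidate of height $R$, then by induction on $j$ the vertices $1,\ldots,n_j$ are within distance $j$ of vertex $1$. Hence nothing is output while $R<\rad(d)$. For $R=\rad(d)$, the graph $G$ chosen above fits a candidate, so the algorithm stops with a realization of radius $\rad(d)$. Its diameter is at most $2\rad(d)\leq2\diam(d)$. Finally, at most $n^3$ gadgets with $O(n^2)$ nodes each are examined, and a perfect matching can be found in polynomial time \cite{Edmonds65}.
\end{proof}

\section{Diameter Two Realization}
\label{sec:two}

We reduce from \textsc{3-Partition}. An instance consists of positive integers $B$ and $a_1,\ldots,a_{3m}$ with $B/4<a_i<B/2$ and $\sum_i a_i=mB$. It is \emph{solvable} if the items $1,\ldots,3m$ can be divided into $m$ triples, each of total size $B$. Deciding solvability is NP-complete even when the numbers are written in unary \cite{GJ}.

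We first turn an instance into a question about points and blocks. There are $m$ \emph{bin points}, each of weight $B$, and for each item $i$ there are $a_i+1$ \emph{private points}, each of weight $a_i$. Let $P$ be the set of all points, let $N=|P|=m(B+4)$, and write $w(p)$ for the weight of $p$. The \emph{demand} of a point is
\[
r(p)=N-1-w(p)\;\geq\;3 .
\]
For each item $i$ there is a \emph{long block} of size $a_i+2$. In addition there are
\begin{equation}
\label{eq:short}
s=\binom N2-\sum_{i=1}^{3m}\binom{a_i+2}{2}
\end{equation}
\emph{short blocks}, each of size $2$. We will see below that $s\geq0$. A block $b$ of size $|b|$ has $|b|$ \emph{ports}.

An \emph{arrangement} is a map from the ports to $P$ that sends exactly $r(p)$ ports to each point $p$. We say that $p$ \emph{lies on} $b$ if some port of $b$ is sent to $p$. An arrangement is \emph{proper} if the ports of each block are sent to distinct points. It is \emph{covering} if every two points lie on a common block. Two arrangements are \emph{similar} if they send each port to points of the same weight.

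\begin{lemma}
\label{lem:arr}
A proper arrangement $\A_0$ with the following properties can be computed in polynomial time.
\begin{enumerate}
\item[(i)] If the instance is solvable, then some covering arrangement is similar to $\A_0$.
\item[(ii)] If $\A$ is any covering arrangement, then $\A$ is proper and the instance is solvable.
\end{enumerate}
\end{lemma}

\begin{proof}
We will use the following identity. Suppose that the ports of each block go to distinct points, and that every pair of points lies on exactly one block. Then the blocks through a point $p$ partition the other $N-1$ points, so $\sum_{b\ni p}(|b|-1)=N-1$. Consequently,
\begin{equation}
\label{eq:weight}
\#\{b: p\text{ lies on }b\}=N-1-\sum_{b\ni p}(|b|-2).
\end{equation}
Only the long blocks contribute to the last sum, and the $i$th of them contributes $a_i$.

Take any division of the items into $m$ triples, and let $B_j$ be the total size of the $j$th triple. Put on the $i$th long block the private points of item $i$ and the bin point of the triple that contains $i$. Two long blocks have at most one point in common. So the number of pairs of points that lie on no long block is exactly $s$, and in particular $s\geq0$. Put these pairs on the short blocks, one on each. By (\ref{eq:weight}), every private point $p$ lies on $r(p)$ blocks, and the $j$th bin point lies on $N-1-B_j$ blocks.

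The short blocks consist of all pairs of bin points, all pairs of private points of different items, and, for each private point, $m-1$ pairs that join it to a bin point. Hence the number of short blocks with given weights does not depend on the division. Neither do the weights on the $i$th long block. By reordering the short blocks and the ports within blocks, we may therefore assume that the weight seen at each port is the same for all divisions.

To obtain $\A_0$, start from an arbitrary division and correct the bin points. A bin point with $B_j<B$ lies on $B-B_j<B/4$ blocks too many. Such a point exists only if $m\geq2$, and then it shares a short block with each of the more than $3B/4$ private points of another triple. On $B-B_j$ of these short blocks, replace it by bin points that lie on too few blocks. Since $\sum_jB_j=mB$, the total excess equals the total deficit, so this can be done until all demands are met. The result $\A_0$ is proper, and no port has changed its weight.

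If the division is a solution, then $B_j=B$ for all $j$ and no correction is needed. We get a covering arrangement similar to $\A_0$, which proves (i).

For (ii), let $\A$ be covering. By (\ref{eq:short}), there are exactly $\binom N2$ pairs of ports that belong to a common block, and they have to account for all $\binom N2$ pairs of points. So $\A$ is proper and every pair of points lies on exactly one block. Comparing (\ref{eq:weight}) with the demands, we see that the numbers $a_i$ of the long blocks through $p$ sum to $w(p)$. Recall that $B/4<a_i<B/2$. Thus a bin point lies on exactly three long blocks, whose numbers sum to $B$. A private point of weight $a$ lies on exactly one long block, and this block has $a_i=a$.

Suppose that the value $a$ occurs $\mu$ times among the items. The corresponding long blocks have $\mu(a+2)$ ports. Exactly $\mu(a+1)$ of these are sent to private points, namely one to each private point of weight $a$. The remaining $\mu$ are sent to bin points. Therefore the $m$ triples of values seen at the bin points use each value exactly as often as it occurs in the instance, and they form a solution.
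\end{proof}

For a proper arrangement $\A$, let $H(\A)$ be the following graph. Its vertex set is $Q\cup P$, where $Q$ is the set of blocks. The set $Q$ is a clique, the set $P$ is independent, and $p$ is adjacent to $b$ when $p$ lies on $b$. With $q=|Q|$, a block $b$ has degree $q-1+|b|$ and a point $p$ has degree $r(p)$. These degrees do not depend on $\A$.

\begin{thm}
\label{thm:two}
It is NP-complete to decide whether a sequence has a realization of diameter at most two. This holds even for graphic sequences all of whose realizations are split graphs of diameter two or three.
\end{thm}

\begin{proof}
The problem is in NP, with a realization as the certificate. Given an instance of \textsc{3-Partition} in unary, let $d$ be the degree sequence of $H(\A_0)$. It is graphic, and it can be computed in polynomial time.

Let $G$ be any realization of $d$. Identify its vertices with $Q\cup P$ so that the degrees agree with those of $H(\A_0)$. Counting edges inside $Q$ and between $Q$ and $P$ gives
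\[
\sum_{b\in Q}\deg(b)=2e(Q)+e(Q,P)\leq q(q-1)+\sum_{p\in P}\deg(p),
\]
with equality exactly when $Q$ is a clique and $P$ is independent. (This is the counting argument of Hammer and Simeone \cite{HS} for split graphs.) Equality holds in $H(\A_0)$, and the two sides depend only on the degrees, so it holds in $G$. Thus each block $b$ has exactly $|b|$ neighbors in $P$, and $G=H(\A)$ for a proper arrangement $\A$.

In $H(\A)$ any two blocks are adjacent. Every point has a neighbor in $Q$, so it is within distance two of every block. Two points are at distance two if they lie on a common block, and at distance three otherwise. Hence $H(\A)$ has diameter two if $\A$ is covering, and diameter three if it is not. By Lemma \ref{lem:arr}, $\diam(d)=2$ if and only if the instance is solvable.
\end{proof}

\begin{cor}
\label{cor:approx}
Unless $\mathrm P=\mathrm{NP}$, no polynomial time algorithm approximates $\diam(d)$ within a factor smaller than $3/2$. It is also NP-hard to find a realization of minimum average distance, or equivalently of minimum Wiener index.
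\end{cor}

\begin{proof}
The first claim holds because it is NP-hard to tell $\diam(d)=2$ from $\diam(d)=3$. For the second, every realization has the same number $e=\frac12\sum_i d_i$ of edges. The sum of its distances over all pairs, which is its Wiener index, is at least $2\binom n2-e$. Equality holds if and only if the diameter is at most two.
\end{proof}

\noindent\textbf{Remark:} In the hard instances, the set of realizations is as well understood as the set of bipartite graphs with given degrees, and every realization is within one of the optimal diameter. The whole difficulty lies in making the neighborhoods of the points pairwise intersect.

\section{Joint-Degree Matrices and Larger Diameters}
\label{sec:jdm}

For a joint-degree matrix, diameter at most one is trivial to decide. At the other extreme, Amanatidis, Green and Mihail \cite{AGM} decide in polynomial time whether there is a connected realization, that is, one of finite diameter. We show that every fixed bound in between is hard.

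\begin{thm}
\label{thm:jdm}
For every fixed integer $D\geq2$, it is NP-complete to decide whether a joint-degree matrix has a realization of diameter at most $D$.
\end{thm}

The case $D=2$ will follow from Section \ref{sec:two}. For $D\geq3$ we lengthen the connections between points and blocks, and we use the matrix to hold the added structure in place. Let $h=\lfloor D/2\rfloor$. We define a \emph{frame}, with a level for each of its vertices, as follows.
\begin{itemize}
\item For each port $\pi$, take a path $\pi^1\pi^2\cdots\pi^h$. The vertex $\pi^j$ has level $j$.
\item If $D$ is odd, join $\pi^h$ to $\rho^h$ whenever $\pi$ and $\rho$ are different ports of the same block.
\item If $D$ is even, so that $h\geq2$, identify the vertices $\pi^h$ of all ports of a block into a single \emph{block vertex}. Make the block vertices pairwise adjacent.
\item Add a vertex $z$ of level $h+1$, adjacent to all vertices of level $h$.
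\end{itemize}
Each frame vertex $v\neq z$ has a unique neighbor $v^+$ on the next level. For each frame vertex $v$ we add a new clique $C_v$, completely joined to $v$ and, if $v\neq z$, also to $v^+$. Finally, for an arrangement $\A$, we add the points and join each $\pi^1$ to the point $\A(\pi)$. Call the resulting simple graph $G(\A)$. Its degrees do not depend on $\A$, and a point $p$ has degree $r(p)$.

The cliques are there only to separate the degrees. We choose their sizes $c_v=|C_v|$ one at a time, in order of increasing level. When $v$ is reached, all other cliques joined to $v$ already have their sizes, so $\deg(v)=c_v+\kappa_v$ for a known number $\kappa_v$. The vertices of $C_v$ have degree $c_v+1$ if $v\neq z$, and degree $c_z$ if $v=z$. This differs from $\deg(v)$, because $\kappa_v\geq2$ for $v\neq z$ and $\kappa_z\geq1$. We take the least $c_v\geq1$ for which both degrees differ from the degrees of the points and from all degrees fixed earlier. If the frame has $f$ vertices, then at most $2(N+2f)$ values are excluded. So $G(\A)$ has polynomial size.

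\begin{lemma}
\label{lem:forced}
Up to isomorphism, the realizations of the joint-degree matrix of $G(\A_0)$ are exactly the graphs $G(\A)$ with $\A$ similar to $\A_0$.
\end{lemma}

\begin{proof}
The degree classes of $G(\A_0)$ are the singletons $\{v\}$ of frame vertices, the cliques $C_v$, and the \emph{point classes}, each consisting of all points of one weight. Between two classes that are not point classes, and inside each such class, either all possible edges are present or none is. The matrix therefore determines all edges that have no endpoint in $P$.

The remaining entries of the matrix say that each $\pi^1$ has exactly one neighbor in $P$, that this neighbor has the weight of $\A_0(\pi)$, and that no other edge meets $P$. Since each point $p$ has degree $r(p)$, these neighbors define an arrangement similar to $\A_0$. Conversely, every such arrangement gives the same matrix.
\end{proof}

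\begin{lemma}
\label{lem:distance}
The graph $G(\A)$ has diameter at most $D$ if and only if $\A$ is covering.
\end{lemma}

\begin{proof}
We first show that two vertices are within distance $D$ unless both are points. Give the points level $0$, and for $v\neq z$ give the vertices of $C_v$ the level of $v$. Then every vertex of level $j\leq h$ is adjacent to a frame vertex of level $j+1$, so it is within distance $h+1-j$ of $z$. It follows that each vertex of $\{z\}\cup C_z$ is within distance $h+2\leq D$ of every vertex.

It remains to consider two vertices of levels $j,j'\leq h$ with $j+j'\geq1$. If $D=2h+1$, they are joined through $z$ by a walk of length at most $2h+2-j-j'\leq D$. If $D=2h$, then a point reaches a block vertex in $h$ steps. A vertex of positive level reaches one in at most $h-1$ steps; for the cliques of level $h$ this uses $h\geq2$. The block vertices are pairwise adjacent, so the distance is at most $h+1+(h-1)=D$.

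Now let $p$ and $p'$ be distinct points. If they lie on a common block, then the paths of the corresponding two ports give a path of length $D$ between them.

Conversely, take a shortest path from $p$ to $p'$, and suppose that its length is at most $D$. It uses no vertex of a clique $C_v$, since the neighbors of such a vertex are pairwise adjacent. Consider its initial part, up to the next point that it visits. This part begins with $p,\pi^1,\ldots,\pi^h$ and ends with $\rho^h,\ldots,\rho^1$ followed by a point, for two different ports $\pi$ and $\rho$. So its length is at least $2h$ plus the distance from $\pi^h$ to $\rho^h$. That distance is $D-2h$ if $\pi$ and $\rho$ belong to the same block, and it is larger otherwise. Hence this part is the whole path, and $p$ and $p'$ lie on a common block.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:jdm}]
Membership in NP is clear. For $D=2$, map an instance of \textsc{3-Partition} to the joint-degree matrix of $H(\A_0)$. If the instance is solvable, Lemma \ref{lem:arr} gives a proper covering arrangement $\A$ similar to $\A_0$. Then $H(\A)$ has diameter two. It also has the required matrix, because the degree of a point is determined by its weight. Conversely, a realization of the matrix is a realization of the degree sequence of $H(\A_0)$. If it has diameter at most two, then the instance is solvable by the proof of Theorem \ref{thm:two}.

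For $D\geq3$, map the instance to the joint-degree matrix of $G(\A_0)$. By Lemmas \ref{lem:forced} and \ref{lem:distance}, this matrix has a realization of diameter at most $D$ if and only if some covering arrangement is similar to $\A_0$. By Lemma \ref{lem:arr}, that happens if and only if the instance is solvable.
\end{proof}

\section{Further Directions}
\label{sec:further}

Theorem \ref{thm:two} shows that computing $\diam(d)$ is NP-hard, but it does not decide the complexity of testing $\diam(d)\leq D$ for a fixed $D\geq3$. The equality that forces the structure in Section \ref{sec:two} also forces diameter at most three. The construction of Section \ref{sec:jdm}, in turn, relies on the matrix to forbid shortcuts. Is the problem for degree sequences NP-complete for every fixed $D\geq3$?

Theorem \ref{thm:radius} and Corollary \ref{cor:approx} place the best approximation ratio for $\diam(d)$ between $3/2$ and $2$, assuming $\mathrm P\neq\mathrm{NP}$. Our lower bound is an additive gap of one, so it does not even exclude an algorithm that always achieves diameter $\diam(d)+1$. Such an algorithm would have to construct nearly optimal graphs for the degree--diameter problem as well.

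Finally, the exchanges of Section \ref{sec:radius} change the degrees at the ends of edges, so they do not preserve a joint-degree matrix. Can a realization of minimum radius of a joint-degree matrix be found in polynomial time?

\begin{thebibliography}{99}

\bibitem{AC} L.~Addario-Berry and G.~Crudele. Universal diameter bounds for random graphs with given degrees. arXiv:2507.10759, 2025.

\bibitem{AGM} G.~Amanatidis, B.~Green, and M.~Mihail. Graphic realizations of joint-degree matrices. arXiv:1509.07076, 2015.

\bibitem{BKPR} A.~Bar-Noy, I.~Kalinichev, D.~Peleg, and D.~Rawitz. Optimized degree realization: minimum dominating set \& maximum matching. arXiv:2510.03176, 2025.

\bibitem{BHK} N.~Benakli, E.~Halleck, and S.~R. Kingan. A characterization of 2-neighborhood degree list of diameter 2 graphs. arXiv:1909.08722, 2019.

\bibitem{Edmonds64} J.~Edmonds. Existence of $k$-edge connected ordinary graphs with prescribed degrees. \emph{J. Res. Nat. Bur. Standards Sect. B}, 68:73--74, 1964.

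\bibitem{Edmonds65} J.~Edmonds. Paths, trees, and flowers. \emph{Canad. J. Math.}, 17:449--467, 1965.

\bibitem{EG} P.~Erd\H{o}s and T.~Gallai. Graphs with prescribed degrees of vertices (in Hungarian). \emph{Mat. Lapok}, 11:264--274, 1960.

\bibitem{EM} P.~L. Erd\H{o}s and I.~Mikl\'os. Not all simple looking degree sequence problems are easy. arXiv:1606.00730, 2016.

\bibitem{GJ} M.~R. Garey and D.~S. Johnson. \emph{Computers and Intractability}. W.~H. Freeman, 1979.

\bibitem{GHR} M.~Gentner, M.~A. Henning, and D.~Rautenbach. Smallest domination number and largest independence number of graphs and forests with given degree sequence. \emph{J. Graph Theory}, 88:131--145, 2018.

\bibitem{Hakimi} S.~L. Hakimi. On realizability of a set of integers as degrees of the vertices of a linear graph I. \emph{J. Soc. Indust. Appl. Math.}, 10:496--506, 1962.

\bibitem{HS} P.~L. Hammer and B.~Simeone. The splittance of a graph. \emph{Combinatorica}, 1:275--284, 1981.

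\bibitem{Havel} V.~Havel. A remark on the existence of finite graphs (in Czech). \emph{\v{C}asopis P\v{e}st. Mat.}, 80:477--480, 1955.

\bibitem{MS} M.~Miller and J.~\v{S}ir\'a\v{n}. Moore graphs and beyond: a survey of the degree/diameter problem. \emph{Electron. J. Combin.}, Dynamic Survey DS14, 2013.

\bibitem{Tutte} W.~T. Tutte. A short proof of the factor theorem for finite graphs. \emph{Canad. J. Math.}, 6:347--352, 1954.

\bibitem{WK} D.~L. Wang and D.~J. Kleitman. On the existence of $n$-connected graphs with prescribed degrees ($n\geq2$). \emph{Networks}, 3:225--239, 1973.

\bibitem{Wang} H.~Wang. The extremal values of the Wiener index of a tree with given degree sequence. \emph{Discrete Appl. Math.}, 156:2647--2654, 2008.

\bibitem{ZXXP} X.-D. Zhang, Q.-Y. Xiang, L.-Q. Xu, and R.-Y. Pan. The Wiener index of trees with given degree sequences. \emph{MATCH Commun. Math. Comput. Chem.}, 60:623--644, 2008.

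\bibitem{ZT} Z.~Zhang and R.~Tian. Potentially planar degree sequences: characterization and complexity. arXiv:2611.32060, 2026.

\end{thebibliography}

\end{document}
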